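\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propos}[thm]{Proposition}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\LL{{\mathbb L}}
\def\X{{\mathcal X}}
\def\W{{\mathcal W}}
\def\HH{{\mathcal H}}
\def\F{{\mathcal F}}
\def\eps{\epsilon}

\title{\sf A short proof of the scaling limit\\ for a drainage network model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract}
Coletti, Fontes and Dias proved that the planar drainage network of Gangopadhyay, Roy and
Sarkar has the Brownian web as its diffusive limit. We give a short proof which needs no
convergence criterion for the web. A martingale bound for two paths shows that the whole
network is close to finitely many of its paths, and a resampling of the environment
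identifies the limit of those.

\section{Introduction and results}

\paragraph{The model}
Let $0<p<1$ and $q=1-p$. Each site of $\Z^2$ is open with probability $p$ and closed
otherwise, and it also carries a fair coin. These states and coins are all independent,
and together they form the \emph{environment}. From $(x,t)$ one steps to the nearest open
site $(h_t(x),t+1)$ of the next row, a tie being broken by the coin at $(x,t)$. Iterating
from $z\in\Z^2$ and interpolating linearly gives a path $t\mapsto X^z(t)$. The family of
these paths is the drainage network of~\cite{grs}.

For $0<\delta\le1$ we rescale by $(x,t)\mapsto(\delta x,\delta^2t)$. We write $X^z_\delta$
for the rescaled path starting at $z\in\LL_\delta:=\delta\Z\times\delta^2\Z$, and call the
multiples of $\delta^2$ \emph{lattice times}.

\paragraph{Main result}
We work in the complete separable path space $(\Pi,d)$ of~\cite{finr}. A path $f$ has a
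starting time $s_f$ and is extended by $f(t)=f(s_f)$ for $t<s_f$; infinite positions and
starting times are allowed. The metric is\footnote{Many later papers take the supremum
over $t\ge s_f\wedge s_g$ only. That metric is smaller, so the result holds for it too.}
\[
d(f,g)=|\tanh s_f-\tanh s_g|\vee\sup_{t\in\R}\frac{|\tanh f(t)-\tanh g(t)|}{1+|t|}.
\]
Among real-valued paths with finite starting times, convergence in $d$ means convergence of
the starting times together with locally uniform convergence. When we say that two paths
meet or cross, we refer only to times at which both have started. Let $(\HH,d_\HH)$ be the
space of compact subsets of $\Pi$ with the Hausdorff metric, and let $\X_\delta$ be the
closure of $\{X^z_\delta:z\in\LL_\delta\}$.

\begin{thm}[Coletti, Fontes and Dias~\cite{cfd}]\label{main}
For every $p\in(0,1)$, as $\delta\to0$, the set $\X_\delta$ converges in distribution in
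$(\HH,d_\HH)$ to the Brownian web $\W$ whose paths have variance
$\sigma^2=q(1+q^2)/(1-q^2)^2$ per unit time.
\end{thm}

All Brownian motions below have this variance. \emph{Coalescing Brownian motions}
$W_1,\dots,W_k$ from $z_1,\dots,z_k\in\R^2$ are defined inductively: $W_k$ follows a
Brownian motion from $z_k$, independent of $W_1,\dots,W_{k-1}$, until that motion first
meets one of them, and afterwards it follows the path that was met. The only thing we use
about the web is the theorem which defines it.

\begin{thm}[{\cite[Theorem 2.1]{finr}}]\label{web}
There is an $\HH$-valued random variable $\W$, unique in law, with the following properties.
\begin{itemize}
\item[(a)] For each $z\in\R^2$, almost surely exactly one path $W^z\in\W$ starts at $z$.
\item[(b)] For $z_1,\dots,z_k\in\R^2$, the paths $W^{z_1},\dots,W^{z_k}$ are distributed
as coalescing Brownian motions.
\item[(c)] For each countable dense $D\subset\R^2$, almost surely $\W$ is the closure of
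$\{W^z:z\in D\}$.
\end{itemize}
\end{thm}

The proof in~\cite{cfd} goes through a convergence criterion of~\cite{finr}, whose
condition $(B_2)$ concerns three paths. It is checked there by the Harris--FKG inequality
and several couplings of conditioned environments. Coupier, Saha, Sarkar and
Tran~\cite{csst} replaced that step by a Lyapunov bound on the first collision among three
paths; one still needs the criterion and the convergence of finitely many paths. Two other
criteria avoid $(B_2)$. One~\cite[Theorem 6.6]{sss} requires a dual network, which for
this model is studied in~\cite{rss}. The other, due to Newman, Ravishankar and
Sun~\cite{nrs}, requires a sharp bound on the density of paths in subsequential limits.
Coletti and Valle~\cite{cv} applied it to a class of networks containing the present one.

We instead bound the Hausdorff distance from $\X_\delta$ to the paths started on a finite
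grid (Proposition~\ref{finite}). Paths that have run for a short time are sparse, so by a
union bound each of them soon merges with a neighbouring grid path. It then suffices to
find the limit of finitely many paths (Proposition~\ref{fdd}). No estimate on three paths,
correlation inequality or dual network is needed, and we never take subsequential limits
in $\HH$. Apart from Theorem~\ref{web}, we use only Donsker's theorem and textbook facts
on martingales and weak convergence.

Several ideas are borrowed. Restarting the system from a sparse set of positions comes
from~\cite{nrs}. Closest in spirit is the work of Berestycki, Garban and Sen~\cite{bgs},
who use such sparseness to reduce to finitely many paths, for walks that are independent
until they meet and in a coarser topology. Controlling oscillations by trapping is the
idea behind the tightness result~\cite[Proposition B.2]{finr}. The martingale property of
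the gap between two paths is from~\cite{grs}. Lemma~\ref{tail} is known
\cite{cfd,cv}, and its first part is a standard kind of martingale estimate
(cf.~\cite[Chapter 17]{lpw}); we prove it without the Skorohod embedding of
\cite{cfd,cv}. In Proposition~\ref{fdd} we compare a path with an independent walk, as
in~\cite{cfd}, but we obtain that walk by the familiar device of resampling an explored
set, which makes truncations and intermediate scales unnecessary. For the use of
martingales to get coalescence in the limit, see also~\cite{nt}.

\section{Proof of Theorem~\ref{main}}

We begin with the estimates on two paths, in unscaled units. Subsection~\ref{ssec:finite}
reduces the network to finitely many paths. Subsection~\ref{ssec:fdd} finds their limit
and completes the proof.

\paragraph{Elementary properties of the paths}
The maps $h_t$, $t\in\Z$, are i.i.d., and their law is invariant under spatial
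translations and reflections. Let $\F_t$ be generated by $h_s$, $s<t$. Since
$\P(|h_t(x)-x|\ge r)=q^{2r-1}$ for $r\ge1$, each path is a symmetric random walk with step
variance $\sum_{r\ge1}(2r-1)q^{2r-1}=\sigma^2$. Almost surely every row has open sites
arbitrarily far in both directions, and then
\begin{equation}\label{proper}
h_t(x)\to\pm\infty\quad\mbox{as }x\to\pm\infty,\quad\mbox{for all }t.
\end{equation}

If $y=h_t(x)$ and $y'=h_t(x')$, then $(x-y)^2+(x'-y')^2\le(x-y')^2+(x'-y)^2$, that is,
$(x'-x)(y'-y)\ge0$. So $h_t$ is nondecreasing and \emph{paths do not cross}. The
difference of two paths with given starting points therefore keeps its sign. Hence the
distance between them, observed at integer times once both have started, is a
\emph{nonnegative martingale}.

\paragraph{Coalescence time and density}

\begin{lemma}\label{tail}
Let $C=1+3/(pq)$. For all $n\ge1$ and $x,y\in\Z$,
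\begin{align}
\P\big(X^{(x,0)}(n)\ne X^{(y,0)}(n)\big)&\le C|x-y|/\sqrt n,\label{coal}\\
\P\big(X^{(w,0)}(n)=y\mbox{ for some }w\in\Z\big)&\le C/\sqrt n.\label{dens}
\end{align}
\end{lemma}

\noindent{\bf Proof}

Let $Z_t$ be the distance between the two paths in~\eqref{coal}, and $\tau$ its hitting
time of $0$. Given $\F_t$, on $\{\tau>t\}$, the increment $\Delta=Z_{t+1}-Z_t$ is an
integer with mean zero. It is nonzero if the site above the left path is open and the site
above the right path is closed, which has probability $pq$. Put $\lambda=1/\sqrt n$ and
$c=pq/3$. The function $e^{-u}-1+u$ is nonnegative, and it is at least $\lambda^2/3$ for
$|u|\ge\lambda$. Thus $\E(e^{-\lambda\Delta}\,|\,\F_t)\ge1+c/n$ on $\{\tau>t\}$, and
\[
M_t=e^{-\lambda Z_t}(1+c/n)^{-(t\wedge\tau)}
\]
is a submartingale. We have $M_n\le1$ always, and $M_n\le1/(1+c)$ on $\{\tau>n\}$. Therefore
\[
1-\lambda|x-y|\le M_0\le\E M_n\le1-\frac{c}{1+c}\,\P(\tau>n),
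\]
which is~\eqref{coal}.

If the event in~\eqref{dens} occurs, then by~\eqref{proper} there is a largest such $w$.
By translation invariance, its probability is thus at most
\[
\sum_{w\in\Z}\P\big(X^{(w,0)}(n)=y<X^{(w+1,0)}(n)\big)
=\P\big(X^{(0,0)}(n)<X^{(1,0)}(n)\big),
\]
and~\eqref{coal} applies. $\square$

\subsection{Approximation by finitely many paths}\label{ssec:finite}

From now on all paths are rescaled. Note first that for every lattice time $S>0$,
\begin{equation}\label{trunc}
\mbox{each $X^z_\delta$ is within $2/(1+S)$ of a network path starting during $[-S,S]$.}
\end{equation}
Indeed, if the path starts before $-S$, discard its part before $-S$. If it starts at
$(x,s)$ with $s>S$, replace it by $X^{(x,S)}_\delta$. In both cases the extended path is
unchanged on $[-S,S]$, and the $\tanh$ of its starting time changes by at most
$1-\tanh S\le2/(1+S)$.

By~\eqref{proper}, $X^{(x,s)}_\delta$ converges in $\Pi$ as $x\to\pm\infty$ for each fixed
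$s$. With~\eqref{trunc}, this shows that $\X_\delta$ is compact. It is then the limit of
the finite families given by an enumeration of $\LL_\delta$, so it is indeed an
$\HH$-valued random variable.

\begin{propos}\label{finite}
For every $\eps\in(0,1/3)$ there are an integer $k$ and deterministic points
$z_1^\delta,\dots,z_k^\delta\in\LL_\delta$, each converging in $\R^2$ as $\delta\to0$,
such that
\[
\limsup_{\delta\to0}\,
\P\Big(d_\HH\big(\X_\delta,\{X_\delta^{z_1^\delta},\dots,X_\delta^{z_k^\delta}\}\big)
>10\eps\Big)\le\eps.
\]
\end{propos}

\noindent{\bf Proof}

Let $m\ge4/\eps$ be an integer, to be chosen large. Round $m^{-1}$ up to a multiple $a$ of
$\delta^2$, and $m^{-7}$ up to a multiple $b$ of $\delta$. We take $\delta$ small enough
that $2a\le\eps$ and $b\le\eps$. The points will be those of the grid
\[
G=\{(ib,ja):\ i,j\in\Z,\ |i|\le m^{10},\ |j|\le m^2\}.
\]
It spans $[-R,R]\times[-T,T]$, where $R=m^{10}b\ge m^3$ and $T=m^2a\ge m$. Let $\phi(y)$
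be the point of $[-R,R]$ nearest to $y$, and let $[y]=b\lfloor\phi(y)/b\rfloor$.

\medskip\noindent{\bf Part I: two likely events.}
Let $A_1$ be the event that
\[
|X_\delta^{(x,s)}(t)-x|<\eps\quad\mbox{for all }(x,s)\in G\mbox{ and }t\in[s,s+3a].
\]
Since $|G|\le9m^{12}$, and $3a\le4/m$ for small $\delta$, Donsker's theorem and the
Gaussian tail bound for the Brownian maximum give
\begin{equation}\label{A1}
\limsup_{\delta\to0}\P(A_1^c)\le18\,m^{12}e^{-\eps^2m/(8\sigma^2)}.
\end{equation}

Call a point $(y,ja)\in\LL_\delta$, with $|y|\le R$ and $j$ an integer, $|j|\le m^2$,
\emph{bad} if
\begin{itemize}
\item[(i)] it is visited by a path started at time $(j-1)a$, and
\item[(ii)] the paths from $(y,ja)$ and $([y],ja)$ have not merged by time $(j+1)a$.
\end{itemize}
These two events are independent, as (i) depends on the steps before time $ja$ and (ii) on
the steps after it. By Lemma~\ref{tail} with $n=a/\delta^2$, their probabilities are at
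most $C\delta/\sqrt a$ and $Cb/\sqrt a$. So the event $A_2$ that no point is bad satisfies
\begin{equation}\label{A2}
\limsup_{\delta\to0}\P(A_2^c)
\le\lim_{\delta\to0}\,(2m^2+1)\Big(\frac{2R}\delta+1\Big)\frac{C^2\delta b}{a}
\le\frac{6C^2}{m}.
\end{equation}
Fix $m$ so that the bounds in~\eqref{A1} and~\eqref{A2} add up to at most $\eps$. It
remains to show that on $A_1\cap A_2$ every network path is within $10\eps$ of a path
started in $G$; this bound then passes to the closure.

\medskip\noindent{\bf Part II: all paths move slowly.}
On $A_1$, every network path $f$ satisfies
\begin{equation}\label{osc}
|\phi(f(u))-\phi(f(v))|\le3\eps\quad\mbox{for }u,v\in[ja,(j+3)a],\ |j|\le m^2.
\end{equation}
As $f$ is constant before $s_f$, it suffices to check this for $u,v\ge s_f$. Suppose that
$\phi(f(v))-\phi(f(u))>3\eps$. Since $b\le\eps$, there is a point $(x,ja)\in G$ with
$f(u)\le x-\eps$ and $f(v)\ge x+\eps$. On $A_1$, the path $f$ then crosses
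$X_\delta^{(x,ja)}$, which is impossible.

\medskip\noindent{\bf Part III: the approximating path.}
By~\eqref{trunc} with $S=T-a\ge m-1$, at a cost of $\eps$ we need only consider paths $f$
with $|s_f|\le T-a$. Choose $j$ with $2-m^2\le j\le m^2$ and
$(j-2)a\le s_f\le(j-1)a$, and set
\[
y=f(ja),\qquad g=X_\delta^{([y],ja)}.
\]
We claim that $d(f,g)\le9\eps$. The starting times differ by at most $2a\le\eps$.

Consider first $t\le(j+1)a$. Both paths are constant before $(j-2)a$, so~\eqref{osc} on
$[(j-2)a,(j+1)a]$ gives $|\phi(f(t))-\phi(g(t))|\le3\eps+b+3\eps\le7\eps$. Moreover
$|\tanh x-\tanh\phi(x)|\le1-\tanh m\le\eps$ for all $x$. Hence
$|\tanh f(t)-\tanh g(t)|\le9\eps$.

Now consider $t\ge(j+1)a$. If $|y|\le R$, then $(y,ja)$ satisfies (i) and is not bad, so
$f(t)=g(t)$. If $y>R$, then $\phi(f(ja))=\phi(g(ja))=R$. Applying~\eqref{osc} at most
$2m^2$ times, we see that both paths stay to the right of $R-2m^2\ge m$ during $[ja,T]$.
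There $|\tanh f-\tanh g|\le1-\tanh m\le\eps$, while times after $T$ contribute at most
$2/(1+T)\le\eps$ to $d(f,g)$. The case $y<-R$ is symmetric. $\square$

\subsection{The limit of finitely many paths}\label{ssec:fdd}

\begin{propos}\label{fdd}
Let $z_i^\delta\in\LL_\delta$ be deterministic, with $z_i^\delta\to z_i\in\R^2$ as
$\delta\to0$, for $1\le i\le k$. Then $(X_\delta^{z_1^\delta},\dots,X_\delta^{z_k^\delta})$
converges in distribution in $\Pi^k$ to coalescing Brownian motions from $z_1,\dots,z_k$.
\end{propos}

\noindent{\bf Proof}

Write $X_i=X_\delta^{z_i^\delta}$. We use induction on $k$. For $k=1$ this is Donsker's
theorem, so let $k\ge2$.

\medskip\noindent{\bf Part I: an independent walk.}
Say that a step from $(x,t)$ to $(x',t+\delta^2)$ \emph{reads} the coin at $(x,t)$ and the
states of the sites $(y,t+\delta^2)$ with $|y-x|\le|x'-x|$. These variables determine
whether that step is the one taken from $(x,t)$. Form a new environment by replacing every
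variable read by $X_1,\dots,X_{k-1}$ with the corresponding variable of an independent
copy of the environment. Let $Y$ be the path from $z_k^\delta$ in the new environment.

The new environment has the original law and is independent of $(X_1,\dots,X_{k-1})$. To
see this, fix a lattice time $t$ and one of the countably many possible histories of these
paths up to $t$. The history reads a deterministic finite set of variables, and the event
that it occurs depends on those variables only. Among the variables governing the steps
before $t$, they are exactly the ones replaced on that event. So, given the history, the
new variables governing the steps before $t$ have the original product law. As $t$ is
arbitrary, the assertion follows. In particular, $Y$ has the law of $X_k$ and is
independent of $(X_1,\dots,X_{k-1})$.

Let $\theta=\theta_\delta\le\infty$ be the first lattice time from which $X_k$ and $Y$
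take different steps. If $\theta<\infty$, that step of $X_k$ must read a replaced
variable. This variable is also read by the step from time $\theta$ of some $X_i$, $i<k$.
Hence $X_i$ has started by time $\theta$, and
\begin{equation}\label{near}
|X_k(\theta)-X_i(\theta)|\le|X_k(\theta+\delta^2)-X_k(\theta)|
+|X_i(\theta+\delta^2)-X_i(\theta)|.
\end{equation}

\medskip\noindent{\bf Part II: the limit up to the first meeting.}
Each coordinate of $(X_1,\dots,X_k,Y)$ converges in law by Donsker's theorem. So every
sequence $\delta\to0$ has a subsequence along which the vector converges in law, say to
$(W_1,\dots,W_{k-1},V,B)$, and all these paths are real-valued and continuous. By induction
and Part~I, the $W_i$ are coalescing Brownian motions and $B$ is a Brownian motion from
$z_k$ independent of them. By Skorohod's representation theorem we may assume that the
convergence is almost sure.

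Let $\rho\le\infty$ be the first time at which $V$ meets one of the $W_i$. If $\theta_*$
is a finite limit point of $\theta_\delta$, then~\eqref{near} and locally uniform
convergence show that $V$ meets some $W_i$ at time $\theta_*$. Thus
$\liminf\theta_\delta\ge\rho$. Since $X_k=Y$ up to time $\theta_\delta$, we get $V=B$ up
to time $\rho$, including $\rho$ itself if it is finite. Consequently $\rho$ is also the
first time at which $B$ meets one of the $W_i$.

\medskip\noindent{\bf Part III: the limit after the first meeting.}
Fix $i<k$ and $0<\eta<r$. Apply the maximal inequality to the nonnegative martingale
$|X_k-X_i|$, from the first lattice time at which both paths have started and
$|X_k-X_i|\le\eta$. It shows that, with probability at most $\eta/r$, such a time exists
and the distance later reaches $r$. If $V$ meets $W_i$ and is later more than $r$ away
from it, then this event occurs for all small $\delta$ in our subsequence. By Fatou's
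lemma, the probability of such a separation is at most $\eta/r$. Letting $\eta\to0$ and
then $r\to0$, we find that almost surely $V$ follows $W_i$ forever once they have met.

So $V$ follows $B$ until $B$ first meets one of the $W_i$, and follows that path
afterwards. Every subsequential limit of $(X_1,\dots,X_k)$ therefore has the law of
coalescing Brownian motions from $z_1,\dots,z_k$. $\square$

\medskip
\noindent{\bf Conclusion of the proof of Theorem~\ref{main}}

Let $F:\HH\to[-1,1]$ be $1$-Lipschitz and let $\eps\in(0,1/3)$. Take the points of
Proposition~\ref{finite}, and extend the list $z_1,\dots,z_k$ of their limits to a dense
sequence $(z_i)$ in $\R^2$. For $i>k$ choose $z_i^\delta\in\LL_\delta$ converging to
$z_i$. Put
\[
\X_\delta^{l}=\{X_\delta^{z_i^\delta}:i\le l\},\qquad\W^{l}=\{W^{z_i}:i\le l\}.
\]
Since $\W$ is compact, Theorem~\ref{web}(c) gives $d_\HH(\W^l,\W)\to0$ almost surely. Fix
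$l\ge k$ with $|\E F(\W^l)-\E F(\W)|\le\eps$. The map
$(f_1,\dots,f_l)\mapsto\{f_1,\dots,f_l\}$ from $\Pi^l$ to $\HH$ is continuous, so
$\E F(\X_\delta^l)\to\E F(\W^l)$ by Proposition~\ref{fdd} and Theorem~\ref{web}(b).
Finally $\X^k_\delta\subset\X^l_\delta\subset\X_\delta$, so Proposition~\ref{finite} gives
$\limsup_{\delta\to0}|\E F(\X_\delta)-\E F(\X_\delta^l)|\le12\eps$. Altogether,
\[
\limsup_{\delta\to0}|\E F(\X_\delta)-\E F(\W)|\le13\eps.
\]
As $\eps$ is arbitrary and bounded Lipschitz functions determine weak convergence, the
theorem follows. $\square$

\end{document}
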